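# Lepton Masses and Arbitrary Neutrino Mixing in an $SU(3)_L\otimes U(1)_N$ Gauge Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $SU(3)_c\otimes SU(3)_L\otimes U(1)_N$ model with three Higgs triplets and a sextet accounts for the charged lepton masses, and particular neutrino spectra have been fitted in it at one loop. We prove that at this order it yields every Majorana mass matrix allowed by oscillation data, for either ordering, any lightest mass and any values of the three CP phases. No field is added, but one sextet VEV must be tuned. In each case we construct a renormalizable Higgs potential which has the required vacuum as its unique global minimum, with exactly eight Goldstone bosons.

---

Pisano and Pleitez [1] and Frampton [2] extended the Standard Model to the gauge group

$$SU(3)_c\otimes SU(3)_L\otimes U(1)_N. \tag{1}$$

Foot, Hernández, Pisano and Pleitez [3] pointed out that three Higgs triplets leave one charged lepton massless and the other two degenerate. They cured this with a sextet, and argued that the potential has a suitable local minimum without pseudo-Goldstone bosons. A discrete symmetry kept their neutrinos massless. Here we show that, without this symmetry, the same fields give any neutrino spectrum that the data allow, in a vacuum which is the global minimum.

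Several steps in this direction are known. A second sextet VEV gives the neutrinos tree-level masses [4], but these cannot fit the data [5]. The model also contains Zee's one-loop mechanism [6,7]. Okada, Okada and Orikasa [8] evaluated that loop in the mass insertion approximation and found fits by a numerical scan, taking a real mixing matrix and a massless lightest neutrino. Machado, Pasquini and Pleitez [5] gave a method for finding solutions and applied it to a one-loop case study. These two papers are the closest to ours. To our knowledge it has remained open whether the model restricts the neutrino parameters, and whether such fits can be realized in a stable vacuum. Stability has been studied for a restricted, lepton number conserving sextet potential [9], and for a model with triplets only [10].

We begin by recalling the parts of the model that we need. The quarks are as in Ref. [3] and play no role. The left-handed Weyl leptons and the scalars are

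$$f_a=(\nu_a,e_a,e^c_a)^T\sim(1,3,0),$$
$$\eta\sim(1,3,0),\quad \rho\sim(1,3,1),\quad \chi\sim(1,3,-1),\quad S\sim(1,6,0). \tag{2}$$

The VEVs are

$$\langle\eta\rangle=\begin{pmatrix}v\\0\\0\end{pmatrix},\quad
\langle\rho\rangle=\begin{pmatrix}0\\u\\0\end{pmatrix},\quad
\langle\chi\rangle=\begin{pmatrix}0\\0\\w\end{pmatrix},\quad
\langle S\rangle=\begin{pmatrix}\sigma&0&0\\0&0&s\\0&s&0\end{pmatrix}, \tag{3}$$

with $v,s>0$ and $w>u>0$. The leptons have one symmetric and one antisymmetric Yukawa matrix,

$$-{\cal L}_{yuk}=\tfrac12G^S_{ab}f_{ai}f_{bj}S^*_{ij}+\tfrac12G^A_{ab}\epsilon^{ijk}f_{ai}f_{bj}\eta_k+H.c. \tag{4}$$

Writing the mass terms as $e^TMe^c+\frac12\nu^T{\cal N}\nu$, we have at tree level

$$M=D+A,\qquad D=sG^S,\qquad A=vG^A,\qquad {\cal N}=(\sigma^*/s)\,D. \tag{5}$$

Thus the neutrinos have no Yukawa matrix of their own. Their whole flavor structure must be built out of the very hierarchical matrix $M$. Nevertheless we shall prove the following.

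*Let ${\cal N}^0$ be a complex symmetric matrix with at least one nonzero diagonal entry, and with at least two of its three off-diagonal entries nonzero. For any $w>u>0$ there are VEVs $v,s$, Yukawa couplings and a renormalizable potential such that:*

*(i) The global minima of the tree-level potential are precisely the gauge transforms of Eq. (3) with $\sigma=0$. The only massless scalars are the eight eaten Goldstone bosons.*

*(ii) The charged leptons have their observed masses.*

*(iii) In the charged lepton mass basis, the one-loop neutrino mass matrix is ${\cal N}^0$, up to an unobservable rephasing of the flavors.*

In (iii), $\sigma$ is a quantity of one-loop order. The mixing of the scalars is treated exactly, and lepton masses are neglected against scalar masses in the loop integral.

Every matrix allowed by experiment satisfies the hypothesis. If two off-diagonal entries vanished, one flavor would not oscillate. For the diagonal entries we use the bounds $|U_{e1}|^2>0.6$, $|U_{e3}|^2<0.03$, $|U_{\mu3}|^2>0.38$ and $m_2^2-m_1^2<0.04\,m_{max}^2$, which hold throughout the $3\sigma$ ranges of Ref. [11]. There are three cases.

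- For inverted ordering, $|{\cal N}^0_{ee}|\ge0.6m_1-0.4m_2>0$.
- For normal ordering with $m_1\ge0.3m_3$, we have $m_2<1.21m_1$, so $|{\cal N}^0_{ee}|\ge0.6m_1-0.4m_2-0.03m_3>0$.
- For normal ordering with $m_1<0.3m_3$, we have $m_2<0.37m_3$, so $|{\cal N}^0_{\mu\mu}|\ge0.38m_3-0.62m_2>0$.

The proof has three parts. First we construct a family of potentials with property (i) and compute the neutrino masses it gives, which depend on five complex coefficients. Next we find Yukawa couplings and coefficients that produce ${\cal N}^0$. Finally we show that a potential in the family supplies those coefficients.

To construct the potentials, put $\hat\eta=\eta/v$, $\hat\rho=\rho/u$, $\hat\chi=\chi/w$ and $\hat S=S/s$. The following polynomials are gauge covariant, have degree two, and vanish at Eq. (3) with $\sigma=0$:

$$\begin{aligned}
R_D&=\hat S\hat\chi^*-\hat\rho, & R_A&=(\hat\chi\times\hat\eta)^*-\hat\rho,\\
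R'_D&=\hat S\hat\rho^*-\hat\chi, & R'_A&=(\hat\eta\times\hat\rho)^*-\hat\chi,\\
F&=\hat\rho\times\hat\chi-\hat\eta^*, & \Sigma&=\hat S-\hat\rho\hat\chi^T-\hat\chi\hat\rho^T,\\
E&={\rm adj}\,\hat S+\hat\eta^*\hat\eta^\dagger .
\end{aligned}\tag{6}$$

Here ${\rm adj}$ is the matrix of cofactors. Under $SU(3)_L\otimes U(1)_N$ we have $R_X\sim(3,1)$, $R'_X\sim(3,-1)$, $F\sim(3^*,0)$, $\Sigma\sim(6,0)$ and $E\sim(6^*,0)$. The indices $X,Y$ will always run over $D,A$.

Most of the potential of Ref. [3] was written as a sum of squares. The polynomials (6) let us bring the trilinear and lepton number violating terms inside the squares as well:

$$\begin{aligned}
V={}&\lambda_1(\eta^\dagger\eta-v^2)^2+\lambda_2(\rho^\dagger\rho-u^2)^2+\lambda_3(\chi^\dagger\chi-w^2)^2+\lambda_4({\rm Tr}\,S^\dagger S-2s^2)^2\\
&+\sum_{X,Y}\left(h_{XY}R_X^\dagger R_Y+h'_{XY}R_X'^\dagger R'_Y\right)+\Lambda_1\left|\hat\eta^\dagger\hat\chi+(\kappa_1\hat\eta^\dagger\hat\rho)^*\right|^2\\
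&+\Lambda_2\left|F+(\kappa_2\hat S\hat\eta^*)^*\right|^2+\Lambda_3\left|\Sigma+(\kappa_3E)^*\right|^2 .
\end{aligned}\tag{7}$$

The symbol $|\cdot|^2$ includes a sum over all components. The $\lambda$'s and $\Lambda$'s are positive, $h$ and $h'$ are positive definite Hermitian matrices, and the $\kappa$'s are arbitrary complex numbers. Only the $\kappa$'s violate lepton number.

Clearly $V\ge0$, and $V=0$ at the desired vacuum. To find all the zeros we use the identities

$$\hat\rho^\dagger\hat\chi=-R_A^\dagger\hat\chi,\qquad \hat\rho^\dagger\hat\eta=-R_A^\dagger\hat\eta,\qquad \hat\chi^\dagger\hat\eta=-R_A'^\dagger\hat\eta,$$
$$\det(\hat\eta,\hat\rho,\hat\chi)=\hat\rho^\dagger\hat\rho+R_A^\dagger\hat\rho. \tag{8}$$

At a zero of $V$ the hatted triplets have unit length and all the $R$'s vanish. By Eq. (8) the matrix with columns $\hat\eta,\hat\rho,\hat\chi$ then lies in $SU(3)$, and a gauge transformation makes it the identity. The conditions $R_D=R'_D=0$ fix every entry of $\hat S$ except $\hat S_{11}$, and they give $E_{11}=0$. The $(1,1)$ component of the last square in Eq. (7) now forces $\hat S_{11}=0$. The global minimum is therefore unique up to gauge transformations.

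The same argument counts the massless scalars. A fluctuation is massless exactly when all the quantities squared in Eq. (7) vanish to first order. By Eq. (8) and the first three squares, the variation of $(\hat\eta,\hat\rho,\hat\chi)$ is then traceless and anti-Hermitian, so an infinitesimal $SU(3)_L$ transformation removes it. The remaining conditions force the variation of $\hat S$ to vanish. There are exactly eight massless directions, and (i) holds for all values of the $\kappa$'s.

We next need the masses of the singly charged scalars. Define

$$\phi_D=\hat S_{13},\qquad\phi_A=-\hat\eta_2^*,\qquad\phi'_D=\hat S_{12},\qquad\phi'_A=-\hat\eta_3^*,$$
$$x_X=\phi_X-\hat\rho_1,\qquad y_X=\phi'_X-\hat\chi_1. \tag{9}$$

The $x$'s have charge $+1$ and no lepton number. The $y$'s have charge $-1$ and lepton number two. To first order, the singly charged components appearing in Eq. (7) are

$$\begin{aligned}
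&(R_X)_1=x_X, &&(R'_X)_1=y_X,\\
&F_2=-\hat\eta^\dagger\hat\rho=x_A, &&F_3=-\hat\eta^\dagger\hat\chi=y_A,\\
&\Sigma_{13}=x_D, &&\Sigma_{12}=y_D,\\
&E_{12}=(\hat S\hat\eta^*)_3=x_D-x_A,\qquad &&E_{13}=(\hat S\hat\eta^*)_2=y_D-y_A.
\end{aligned}\tag{10}$$

The mass terms are thus $x^\dagger Hx+y^\dagger H'y+(x^T\Delta y+H.c.)$. With $\bar\Lambda=\Lambda_2|\kappa_2|^2+2\Lambda_3|\kappa_3|^2$ we find

$$\begin{aligned}
x^\dagger Hx&=x^\dagger hx+2\Lambda_3|x_D|^2+(\Lambda_1|\kappa_1|^2+\Lambda_2)|x_A|^2+\bar\Lambda|x_D-x_A|^2,\\
y^\dagger H'y&=y^\dagger h'y+2\Lambda_3|y_D|^2+(\Lambda_1+\Lambda_2)|y_A|^2+\bar\Lambda|y_D-y_A|^2,
\end{aligned}\tag{11}$$

$$\Delta_{DD}=4\Lambda_3\kappa_3,\qquad\Delta_{DA}=\Delta_{AD}=\Lambda_2\kappa_2-2\Lambda_3\kappa_3,\qquad\Delta_{AA}=\Lambda_1\kappa_1-2\Lambda_2\kappa_2. \tag{12}$$

So $\Delta$ can be any symmetric matrix.

No other renormalizable potential with this vacuum could give a nonsymmetric $\Delta$. Up to conjugation, the lepton number violating invariants are [4,12]

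$$\eta^\dagger S\eta^*,\quad\det S,\quad(\eta^\dagger\rho)(\eta^\dagger\chi),\quad(S\eta^*)\cdot(\rho\times\chi),\quad\rho^T({\rm adj}\,S)\chi .$$

Each is unchanged if we exchange $\hat\rho$ with $\hat\chi$ and the index 2 with 3, and this operation exchanges $x$ with $y$. The same equality of entries appears in the approximate mass matrix of Ref. [8]. It is the reason why the loop coefficients cannot simply be treated as free parameters.

The fields $x$ and $y$ are orthogonal to the Goldstone bosons, but they are not canonically normalized. Their Gram matrices are

$$\Gamma=K+\frac{J}{u^2},\qquad\Gamma'=K+\frac{J}{w^2},\qquad K=\begin{pmatrix}1/(2s^2)&0\\0&1/v^2\end{pmatrix},\qquad J=\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{13}$$

Apart from Goldstone components, $\phi=K\Gamma^{-1}x$ and $\phi'=K\Gamma'^{-1}y$. In the canonical basis $(\Gamma^{-1/2}x^*,\Gamma'^{-1/2}y)$ the mass matrix is

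$${\cal M}^2=\begin{pmatrix}\Gamma^{1/2}H^T\Gamma^{1/2}&\Gamma^{1/2}\Delta\Gamma'^{1/2}\\ \Gamma'^{1/2}\Delta^\dagger\Gamma^{1/2}&\Gamma'^{1/2}H'\Gamma'^{1/2}\end{pmatrix}. \tag{14}$$

Now consider the neutrino masses at one loop, in an $R_\xi$ gauge. Lepton number is conserved by the gauge and Yukawa vertices and by the tree-level VEVs. An irreducible diagram can therefore violate it only in the propagator of a physical scalar. A neutral scalar is accompanied by a massless internal neutrino and gives no mass. This leaves the singly charged scalars, which by Eq. (4) couple through

$$-{\cal L}=\sum_X\left(\phi_X^*\,\nu^TT_Xe^c+\phi_X'^*\,e^TT_X\nu\right)+H.c.,\qquad T_D=D,\quad T_A=A. \tag{15}$$

Including the term in $\sigma$, we obtain

$${\cal N}=\frac{\sigma^*}{s}D+\sum_{X,Y}C_{XY}\left[T_XM^\dagger T_Y+(T_XM^\dagger T_Y)^T\right]. \tag{16}$$

The coefficients are given by the Euclidean integral

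$$\begin{aligned}
C&=-\int\!\frac{d^4k}{(2\pi)^4}\frac1{k^2}\,K\Gamma^{-1/2}\left[(k^2+{\cal M}^2)^{-1}\right]_{12}\Gamma'^{-1/2}K\\
&=\frac1{16\pi^2}\,K\Gamma^{-1/2}\left[\ln{\cal M}^2\right]_{12}\Gamma'^{-1/2}K,
\end{aligned}\tag{17}$$

where the subscript denotes the upper right $2\times2$ block. This is the loop of Refs. [6–8], with the mixing kept to all orders.

The tadpole diagrams enter only through $\sigma$, whose value is at our disposal. Add to $V$ the term $f\,\hat\eta^T\hat S^\dagger\hat\eta+H.c.$, with $f$ of one-loop order. Its linear part is $f\hat S_{11}^*+H.c.$ Since the Hessian of $V$ is positive on the physical fields, the induced shift of $\sigma$ is an invertible real-linear function of $f$. Hence $\alpha=\sigma^*/s$ is a free parameter at this order.

Substituting $M^\dagger=D^*-A^*$ in Eq. (16) gives

$${\cal N}=\alpha D+\beta DD^*D+\gamma(AD^*D-DD^*A)-\delta AD^*A-\varepsilon(DA^*A+AA^*D), \tag{18}$$

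where

$$C=\frac12\begin{pmatrix}\beta&\varepsilon-\gamma\\ \varepsilon+\gamma&-\delta\end{pmatrix}. \tag{19}$$

We come to the second part of the proof, in which Eq. (18) is solved for the five coefficients. Label the flavors so that ${\cal N}^0_{13}$ and ${\cal N}^0_{23}$ are nonzero, and let $d_i^0$ be the charged lepton masses in that order. Take

$$D={\rm diag}(d_1,d_2,d_3),\qquad A=\begin{pmatrix}0&0&a_1\\0&0&a_2\\-a_1&-a_2&0\end{pmatrix},$$

with $d_i>0$ and $a_i$ complex. For $i=1,2$, Eq. (18) reads

$$\begin{aligned}
{\cal N}_{i3}&=\gamma(d_3^2-d_i^2)a_i,\\
{\cal N}_{12}&=\delta d_3a_1a_2+\varepsilon(d_1a_1^*a_2+d_2a_1a_2^*),\\
{\cal N}_{ii}&=\alpha d_i+\beta d_i^3+\delta d_3a_i^2+2\varepsilon d_i|a_i|^2,\\
{\cal N}_{33}&=\alpha d_3+\beta d_3^3+\delta(d_1a_1^2+d_2a_2^2)+2\varepsilon d_3(|a_1|^2+|a_2|^2).
\end{aligned}\tag{20}$$

The matrix to be reproduced is ${\cal N}=U_L{\cal N}^0U_L^T$, where $U_L^\dagger MM^\dagger U_L$ is diagonal. Because the charged lepton masses are distinct, the singular values of $M$ are smooth near $(d,a)=(d^0,0)$. So is $U_L$, if we take it close to the identity with positive diagonal entries.

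Set $\gamma=1/t$ with $t>0$. We require the singular values of $M$ to be the $d_i^0$, and we impose

$$(d_3^2-d_i^2)\,a_i=t\,(U_L{\cal N}^0U_L^T)_{i3},\qquad i=1,2. \tag{21}$$

At $t=0$ these conditions are solved by $(d,a)=(d^0,0)$, where their Jacobian is triangular with nonzero diagonal. The implicit function theorem gives an exact solution for all small $t$, with

$$a_i=t\,n_i+O(t^2),\qquad n_i=\frac{{\cal N}^0_{i3}}{(d_3^0)^2-(d_i^0)^2}\neq0.$$

This settles (ii) and the first line of Eq. (20).

To eliminate $\alpha$ and $\beta$ from the other lines, define

$$\ell=\sum_{i=1}^3\frac{\omega_i{\cal N}_{ii}}{d_i},\qquad \omega=(d_3^2-d_2^2,\;d_1^2-d_3^2,\;d_2^2-d_1^2).$$

The vectors annihilated by $\omega$ are exactly the combinations of $(1,1,1)$ and $(d_1^2,d_2^2,d_3^2)$. The remaining four equations therefore hold, for unique $\alpha$ and $\beta$, if and only if

$$\ell=p\,\delta+q\,\varepsilon,\qquad{\cal N}_{12}=d_3a_1a_2\,\delta+r\,\varepsilon, \tag{22}$$

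where

$$\begin{aligned}
p&=\frac{(d_3^2-d_1^2)(d_3^2+d_1^2-d_2^2)}{d_1d_3}\,a_1^2-\frac{(d_3^2-d_2^2)(d_3^2+d_2^2-d_1^2)}{d_2d_3}\,a_2^2,\\
q&=2(d_3^2-d_1^2)|a_1|^2-2(d_3^2-d_2^2)|a_2|^2,\\
r&=d_1a_1^*a_2+d_2a_1a_2^*.
\end{aligned}$$

When its determinant is nonzero, the system (22) has a unique solution, with

$$\delta=\frac{r\,\ell-q\,{\cal N}_{12}}{r\,p-q\,d_3a_1a_2}. \tag{23}$$

We claim that both the numerator and the denominator can be made nonzero at leading order in $t$. For this we use the rephasing ${\cal N}^0_{ab}\to e^{i(\theta_a+\theta_b)}{\cal N}^0_{ab}$, which changes no observable. Evaluate Eq. (23) at $d=d^0$, $a=n$ and ${\cal N}={\cal N}^0$, and regard each factor as a Laurent polynomial in the $e^{i\theta_a}$.

Then $q$ is a constant, ${\cal N}_{12}$ and $a_1a_2$ have at most one term, and $r$ has exactly two. The polynomial $\ell$ is nonzero because some diagonal entry of ${\cal N}^0$ is nonzero. The polynomial $p$ is nonzero because the squared lepton masses are distinct and none is the sum of the other two. A nonzero multiple of $r$ has at least two terms, since the only divisors of a monomial are monomials. Hence neither the numerator nor the denominator vanishes identically, and we may fix phases for which both are nonzero.

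For all small $t$ we now have an exact solution of Eq. (20). As $t\to0$, $t^2\delta$ tends to a nonzero limit, while $t^2\varepsilon$, $\alpha$ and $\beta$ stay bounded. Since $\gamma=1/t$, we can fix $t$ so small that

$$|\delta|>|\beta|+4|\gamma|. \tag{24}$$

Nothing in this solution depends on $v$ or $s$.

The third part of the proof is to obtain the matrix (19) from a potential of the form (7), in spite of the constraint $\Delta=\Delta^T$. Define

$$c=16\pi^2\,\Gamma^{1/2}K^{-1}CK^{-1}\Gamma'^{1/2},\qquad B=\Gamma'^{1/2}\Gamma^{-1/2}c .$$

By Eq. (17) we need $[\ln{\cal M}^2]_{12}=c$. This is automatic if we take

$${\cal M}^2=m_0^2\exp\begin{pmatrix}0&c\\c^\dagger&\ln Z\end{pmatrix}, \tag{25}$$

where $m_0$ is any mass and $Z$ is Hermitian with $0<Z<1$. It remains to choose $Z$ so that $\Delta$ is symmetric.

Expand the exponential as a Dyson series in $c$. The $n$th term has operator norm at most $\|c\|^n/n!$, and only odd $n$ contribute to the off-diagonal block. Hence

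$$[{\cal M}^2]_{12}=m_0^2(cP+\Theta),\qquad P=\int_0^1Z^\tau d\tau,\qquad\|\Theta\|\le\sinh\|c\|-\|c\|. \tag{26}$$

The function $\int_0^1z^\tau d\tau$ is increasing and maps $(0,1)$ onto itself. So any Hermitian $P$ with $0<P<1$ can be prescribed, and $Z$ depends continuously on it.

By Takagi's factorization of the symmetric part of $B$, there is a unitary matrix $O$ such that

$$B=O\begin{pmatrix}b_1&b_0\\-b_0&b_2\end{pmatrix}O^T,\qquad b_1\ge b_2\ge0 .$$

We choose

$$P=\frac12\,O^*\begin{pmatrix}1&\xi\\\xi^*&1\end{pmatrix}O^T,\qquad|\xi|<1 .$$

Eqs. (14) and (26) give

$$\Gamma'^{1/2}\Delta\Gamma'^{1/2}=m_0^2\left(BP+\Gamma'^{1/2}\Gamma^{-1/2}\Theta\right),$$

and $\|\Gamma'^{1/2}\Gamma^{-1/2}\|\le1$ because $w>u$. The symmetry of $\Delta$ is thus the single complex equation

$$b_1\xi-b_2\xi^*=-2b_0+g(\xi),\qquad|g(\xi)|\le4(\sinh\|c\|-\|c\|), \tag{27}$$

with $g$ continuous. If $b_1>b_2$, the real-linear map on the left has an inverse of norm $1/(b_1-b_2)$. Brouwer's fixed point theorem then gives a solution in the disk $|\xi|\le\xi_0$, provided that

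$$\xi_0\equiv\frac{2|b_0|+4(\sinh\|c\|-\|c\|)}{b_1-b_2}<1. \tag{28}$$

To see that this condition can always be met, put $2s^2=v^2$ and let $v$ decrease with $C$ fixed. Then $v^2\Gamma$ and $v^2\Gamma'$ tend to the identity, so $B/(16\pi^2v^2)$ and $c/(16\pi^2v^2)$ both tend to $C$. The squared difference of the singular values of the symmetric part of $C$ is

$$\tfrac14\left(|\beta|^2+|\delta|^2+2|\varepsilon|^2-2|\beta\delta+\varepsilon^2|\right)\ge\tfrac14\left(|\delta|-|\beta|\right)^2 .$$

The limit of $\xi_0$ is therefore at most $2|\gamma|/(|\delta|-|\beta|)$. By Eq. (24), $\xi_0<1/2$ for all small enough $v$.

We must still check that the resulting $h$ and $h'$ are positive. For $|\xi|\le1/2$ we have $P\ge1/4$, and so $Z\ge z_0$ for a fixed number $z_0>0$. As $v\to0$, Eqs. (14) and (25) give

$$H=m_0^2v^2\,[1+o(1)],\qquad H'\ge m_0^2v^2\,[z_0+o(1)],\qquad\Delta=o(m_0^2v^2).$$

Choose $\Lambda_1=\Lambda_2=\Lambda_3=z_0m_0^2v^2/4$. The $\kappa$'s determined by Eq. (12) then tend to zero. The matrices $h$ and $h'$ determined by Eq. (11) are both at least $m_0^2v^2[z_0/2+o(1)]$. So the potential belongs to the family (7), and the proof of (i)–(iii) is complete.

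Small VEVs were used only to treat all cases at once. The following example shows that they need not be small in practice. Take, in the order $e,\mu,\tau$,

$${\cal N}^0=\begin{pmatrix}3.87&-7.50+5.01i&-7.50-5.01i\\-7.50+5.01i&-28.02+1.59i&22.02\\-7.50-5.01i&22.02&-28.02-1.59i\end{pmatrix}{\rm meV}. \tag{29}$$

This has masses $(10,\,13.2,\,51.1)$ meV, $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $\theta_{23}=45^\circ$ and a maximal Dirac phase. It lies outside the class scanned in Ref. [8]. The numbers below are evaluated to leading order in $A$ and serve only to show the sizes involved.

With $a_2=30$ MeV we get $a_1\simeq-(10.2+6.8i)$ MeV and $|\alpha|\simeq4\times10^{-10}$. In units of ${\rm GeV}^{-2}$,

$$|\beta|\simeq1\times10^{-10},\quad\gamma\simeq2.3\times10^{-10},\quad|\delta|\simeq1.5\times10^{-8},\quad|\varepsilon|\simeq2\times10^{-8}.$$

For $(v,s,u,w)=(120,\,20,\,123,\,3000)$ GeV the largest lepton Yukawa coupling is $0.09$, and

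$$b_1-b_2\simeq0.017,\qquad|b_0|\simeq6\times10^{-5},\qquad\|c\|<0.03 .$$

Hence $\xi_0<0.01$, and Eq. (28) holds with a wide margin. For $m_0=1$ TeV, two singly charged scalars lie near 1 TeV and two near 0.45 TeV. The choice $\Lambda_1=\Lambda_2=0.095\,m_0^2v^2$, $\Lambda_3=0.19\,m_0^2s^2$ leaves $h$ and $h'$ positive, with quartic couplings of order one or smaller.

The gauge boson masses are those of Ref. [3], with $v'^2=2s^2$. The only VEV that departs from the doublet pattern of electroweak breaking is $\sigma$. In the example $|\sigma|\simeq8$ eV, so its effect on the relation $M_W^2=M_Z^2\cos^2\theta_W$ is of relative order $10^{-20}$ or less.

The result has limits. The smallness of $\sigma$ is built into Eq. (7) and the choice of $f$, but no symmetry protects it. In the example, individual terms of the potential would induce a $\sigma$ of order a GeV. The statement about the vacuum is at tree level, and the one about the neutrinos is at one loop. We have not bounded the couplings uniformly in ${\cal N}^0$, so their size has to be checked in each application, as was done above. Nor have we imposed collider or lepton flavor violation constraints.

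We have shown that the three triplets and the sextet which give the charged leptons their masses also give, at one loop, every neutrino mass matrix compatible with oscillation data. They do so at the global minimum of a renormalizable potential with no pseudo-Goldstone bosons. Although the neutrinos share all their Yukawa couplings with the charged leptons, this structure by itself implies no relation among the neutrino masses, mixing angles and phases.
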